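\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tJ}{\widetilde{J}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\lb}[3]{[{#1}\,{}_{#2}\,{#3}]}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
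\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\DR}{DR}

\title{Existence of the celestial chiral algebra of self-dual Yang--Mills theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The celestial chiral algebra of self-dual Yang--Mills theory was introduced by Costello and Paquette in 2022. It has infinitely many generators, and its operator products receive nonlinear corrections at every loop order. They argued on physical grounds that it is associative once a quartic anomaly is cancelled by an axion or by fermionic matter. In this paper we give an algebraic proof of this prediction. For any finite-dimensional Lie superalgebra $\fg$ with an invariant form $B$, we show that a freely generated vertex superalgebra with the Costello--Paquette operator products and axion coupling $\tau$ exists if and only if $\str(\ad X)^4=3\tau B(X,X)^2$. This covers $\mathfrak{sl}_2$, $\mathfrak{sl}_3$, $\mathfrak{so}_8$, the exceptional Lie algebras, and every anomaly-free choice of fermionic matter. We reduce all Jacobi identities to the exactness of one closed $2$-form. We then compute the class of this form by a local Riemann--Roch theorem for the punctured plane.
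\end{abstract}

\maketitle

\section{Introduction}

Celestial chiral algebras are vertex algebras whose operator products encode the collinear singularities of four-dimensional massless field theories. For gluons of positive helicity at tree level one obtains the current algebra of $\fg[x,y]$, where $\fg$ is the gauge Lie algebra \cite{GHPS}. Costello and Paquette proposed in \cite{CP1} that for self-dual Yang--Mills theory, with gluons of both helicities, this algebra has a quantum deformation whose correlation functions are form factors. The proposal has been used to compute one-loop and two-loop amplitudes in QCD-like theories \cite{CP2,C2}.

The deformation cannot always exist. It was shown in \cite{CP2} that associativity fails at one loop unless the twistor space anomaly of \cite{C1} is cancelled, either by matter or by an axion through a Green--Schwarz mechanism. The converse is much less evident, since there are infinitely many Jacobi identities and they involve normally ordered products of unbounded length. The purpose of this paper is to prove it.

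\subsection{Celestial algebras}
Let $\fg$ be a finite-dimensional Lie superalgebra, $B$ an even invariant supersymmetric bilinear form on $\fg$, possibly degenerate, and $\tau\in\CC$. Put $X^\flat=B(X,\cdot)$, and let $X_d$, $X^d$ be dual bases of $\fg$, $\fg^*$. Let $O=\CC[x,y]$ and $\{f,g\}=\partial_xf\,\partial_yg-\partial_yf\,\partial_xg$. The degree of a homogeneous polynomial $f$ is written $|f|$. Consider fields
\[
J(X,f),\qquad \tJ(\zeta,f),\qquad E(f),\qquad F(f),\qquad X\in\fg,\quad \zeta\in\fg^*,\quad f\in O,
\]
which are linear in each argument, with $E(1)=0$. The first two towers are the gluons of the two helicities, and the last two come from the axion. We let $\GL_2$ act on $J,E$ through $O$, and on $\tJ,F$ through $O\,dx\,dy$. The grading by scalar matrices is called the \emph{weight}. So $J,E$ have weight $|f|$, and $\tJ,F$ have weight $|f|+2$. A second grading $\Delta$ is $1$ on $J,F,\partial,\lambda$ and $0$ on $\tJ,E$.

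\begin{definition}\label{def:celestial}
A \emph{celestial algebra} of type $(\fg,B,\tau)$ is a vertex superalgebra which is freely generated by these four towers and has the following properties.
\begin{enumerate}[(C1)]
\item The $\lambda$-bracket is $\GL_2$-equivariant and lowers $\Delta$ by one.
\item The fields $\tJ,E,F$ commute among themselves, and
\begin{align}
\lb{J(X,f)}{\lambda}{J(Y,g)}&=J([X,Y],fg)+B(X,Y)\Big(F(\{f,g\})-\tau\Big(\lambda+\frac{|f|\,\partial}{|f|+|g|}\Big)E(fg)\Big)+\cdots,\label{JJ}\\
\lb{J(X,f)}{\lambda}{\tJ(\zeta,g)}&=\tJ(X\cdot\zeta,fg)+\cdots,\label{JJt}\\
\lb{J(X,f)}{\lambda}{E(g)}&=\tJ(X^\flat,\{f,g\})+\cdots,\label{JE}\\
\lb{J(X,f)}{\lambda}{F(g)}&=\tau\Big(\lambda+\frac{|f|(\lambda+\partial)}{|g|+2}\Big)\tJ(X^\flat,fg)+\cdots.\label{JF}
\end{align}
The term in $E$ is absent if $f,g$ are both constant. Each omitted monomial contains at least one factor $\partial^n\tJ$ in \eqref{JJ}, and at least two such factors in \eqref{JJt}--\eqref{JF}.
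\item The omitted terms of $\lb{J(X,x)}{\lambda}{J(Y,y)}$ are
\begin{equation}\label{oneloop}
-\frac12\sum_d\no{\tJ(X^d,1)\,J\big((\ad X\ad Y+\ad Y\ad X)X_d,1\big)}
\end{equation}
together with terms linear in the fields $\tJ(\zeta,1)$ and $\partial\tJ(\zeta,1)$.
\end{enumerate}
\end{definition}

Up to rescaling the generators, (C2) is the tree-level operator product of \cite[(4), (12)--(14)]{CP2}, and (C3) is the one-loop correction \cite[(17)]{CP2}. Without (C3) the problem would allow the undeformed algebra. Weyl fermions in a representation $S$ of a gauge algebra $\fk$ are included by taking $\fg=\fk\ltimes\Pi S$, where $\Pi S$ is an odd abelian ideal.

\subsection{Earlier work}
In \cite{CP1} the algebra is described as the Koszul dual of the local operators of a perturbative field theory on twistor space. Its associativity is inferred from the consistency of that theory. The lowest Jacobi identity was checked in \cite{CP2}. Igel, Mancinas and Villarreal \cite{IMV} have recast the one-loop deformation of a finite set of generators in the language of nonlinear Lie conformal algebras.

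Zeng \cite{Z} obtained nonlinear terms of the operator products by homotopy transfer from the Cauchy--Riemann complex of $S^3$; see also \cite{GP}. Fern\'andez and Paquette \cite{FP} used associativity to solve for the coefficients at every loop order, and refer to \cite{CP1} for the existence of the algebra. Large $N$ dualities for certain classical gauge groups are proposed in \cite{BCZ}. To our knowledge, there has been no mathematical proof that all the Jacobi identities can be satisfied with the generators remaining free.

\subsection{Main result}

\begin{theorem}\label{thm:main}
A celestial algebra of type $(\fg,B,\tau)$ exists if and only if
\begin{equation}\label{anomaly}
\str_\fg(\ad X)^4=3\tau\,B(X,X)^2\qquad\text{identically in }X.
\end{equation}
\end{theorem}

The new statement is that \eqref{anomaly} is sufficient. Its necessity, for simple Lie algebras, is \cite[Proposition 1]{CP2}. We do not address uniqueness, and we make no claim about Koszul duality.

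The proof starts from the observation that all generators have $\Delta=0$ or $\Delta=1$. The algebra should therefore come from a vertex algebroid in the sense of \cite{GMS}. Following \cite{Z}, we obtain the underlying Lie algebroid by homotopy transfer. We show that one closed $2$-form $\delta\Theta$ carries the obstructions at all loop orders (Proposition \ref{prop:criterion}). This form is the specialization of a universal cyclic cocycle which does not depend on $\fg$. The relevant space of universal classes is one-dimensional, so a single abelian example determines the class. We find that it is $-\frac1{24}\Res\str(\ad\FF)^4$ for a certain curvature $\FF$ (Theorem \ref{thm:RR}). When \eqref{anomaly} holds, the axion supplies a primitive.

\subsection{Organization}
Section \ref{sec:algebroids} gives the criterion for quantizing a Lie algebroid of infinite rank. In Section \ref{sec:plane} we construct the Lie algebroid attached to $(\fg,B)$, and in Section \ref{sec:RR} we compute its obstruction class. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Section \ref{sec:examples} contains examples, including supersymmetric ones.

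\section{Lie algebroids and nonlinear Lie conformal algebras}\label{sec:algebroids}

Throughout, repeated indices are summed and \emph{invariant} means $\GL_2$-invariant unless a Lie algebra is specified. We write formulas as though $\fg$ were purely even. They are all identities between tensors, so they hold in general by the Koszul sign rule, with traces read as supertraces. Likewise $X,Y,\zeta$ in Definition \ref{def:celestial} and in \eqref{anomaly} range over even elements with coefficients in a Grassmann algebra.

\subsection{The theorem of De Sole and Kac}
Let $R$ be a $\CC[\partial]$-module graded by positive integers, with $\partial$ of degree zero, and let $T(R)$ be its tensor algebra. Suppose that we have a sesquilinear bracket $R\otimes R\to T(R)[\lambda]$ such that $\lb{a}{\lambda}{b}$ involves only words of degree less than $\deg a+\deg b$.

By \cite[Lemma 3.2]{DSK}, quasi-associativity and the two Wick formulas recursively define a product $\no{AB}$ and a bracket on $T(R)$, with $\no{aB}=a\otimes B$ for $a\in R$. Let $M_d$ be spanned by the elements
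\[
A\otimes\Big(b\otimes c\otimes D-c\otimes b\otimes D-\no{\Big(\int_{-\partial}^0\lb{b}{\lambda}{c}\,d\lambda\Big)D}\Big),\qquad b,c\in R,\quad \deg(A\otimes b\otimes c\otimes D)\le d.
\]

\begin{theorem}[{\cite[Theorem 3.9]{DSK}}]\label{thm:DSK}
Suppose that the bracket is skew-symmetric on $R$. Suppose also that the Jacobi identity for any $a,b,c\in R$ holds modulo $M_d$ for some $d<\deg a+\deg b+\deg c$. Then $T(R)/\bigcup_dM_d$ is a vertex algebra freely generated by $R$, with the given bracket.
\end{theorem}

\subsection{The obstruction form}
Let $\fl=\fl^0\oplus\fl^1$ be a graded rational $\GL_2$-module with finite-dimensional weight spaces. Assume that the weights of $\fl^0$ are bounded below and that those of $\fl^1$ are negative. Choose a basis $e_\alpha$ of $\fl^0$, of weights $w_\alpha$, with dual odd coordinates $c^\alpha$. Let $u^i$ be even coordinates on $\fl^1$, of weights $w_i>0$, and put $P=\CC[u^i]$.

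We write $\Omega^p$ for the space of formal $p$-forms in these coordinates, in which arbitrary infinite sums of monomials are allowed. The de Rham differential $\delta$ is odd. It is exact on forms without constant term, by contraction with the vector field which counts letters. The \emph{ghost number} counts the letters $c^\alpha$ and $\delta c^\alpha$. In a form of weight zero, each monomial in these letters has a coefficient which is polynomial in $u^i,\delta u^i$. We also use forms with coefficients in a graded vector space $W$, with the factor in $W$ written on the right.

Let $Q$ be an invariant derivation of $\Omega^0$ of ghost number one, without linear terms, such that $Q^2=0$. We extend it to forms so that it anticommutes with $\delta$. Write
\begin{equation}\label{Q}
Qu^i=c^\alpha\xi_\alpha(u^i),\qquad Qc^\gamma=-\tfrac12C^\gamma_{\alpha\beta}c^\alpha c^\beta .
\end{equation}
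Here $\xi_\alpha$ is a derivation of $P$, and $C^\gamma_{\alpha\beta}\in P$ has weight $w_\alpha+w_\beta-w_\gamma$. For fixed $\alpha,\beta$, only finitely many $C^\gamma_{\alpha\beta}$ are nonzero. The equation $Q^2=0$ says that these data define a Lie algebroid:
\begin{equation}\label{algebroid}
[\xi_\alpha,\xi_\beta]=C^\gamma_{\alpha\beta}\xi_\gamma,\qquad
\sum_{\mathrm{cyc}(\alpha\beta\gamma)}\big(\xi_\alpha C^\nu_{\beta\gamma}+C^\mu_{\beta\gamma}C^\nu_{\alpha\mu}\big)=0 .
\end{equation}

Consider the operator $a^\nu_\mu=c^\alpha C^\nu_{\alpha\mu}$ on $\fl^0$, and its curvature $r=Qa+a^2$. By \eqref{algebroid},
\begin{equation}\label{curvature}
r^\nu_\mu=-\tfrac12\,\xi_\mu(C^\nu_{\alpha\beta})\,c^\alpha c^\beta .
\end{equation}
The coefficient of each monomial in $r$ has finite rank. Traces of products containing $r$ are therefore defined and cyclic. We set
\[
\Theta=\tr(r\,\delta a),\qquad t_{\alpha\beta}=\xi_\mu(C^\mu_{\alpha\beta}),\qquad\text{so that}\quad \tr r=-\tfrac12t_{\alpha\beta}c^\alpha c^\beta .
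\]
From $Qr=ra-ar$ and $Q\delta a=-\delta r+\delta a\,a-a\,\delta a$ we obtain
\begin{equation}\label{closed}
Q\tr r=0,\qquad Q\Theta=-\tfrac12\,\delta\tr r^2 .
\end{equation}

\begin{remark}
The form $\Theta$ is an analogue of the Pontryagin class in the theory of vertex algebroids \cite{GMS,Br}. In finite rank it equals $\frac12Q\tr(a\,\delta a)$ up to a $\delta$-exact form. In infinite rank this last trace diverges.
\end{remark}

\subsection{The quantization criterion}
By an \emph{$n$-cochain} we mean a family
\[
X_{\alpha_1\dots\alpha_n}(\lambda_1,\dots,\lambda_n)\in\CC[\partial^ku^i][\lambda_1,\dots,\lambda_n]
\]
of weight $\sum w_{\alpha_j}$ and of total degree one in $\partial$ and the $\lambda_j$. It is taken modulo the image of $\partial+\lambda_1+\dots+\lambda_n$, and must be alternating in the pairs $(\alpha_j,\lambda_j)$. Put $\overline X=\frac1{n!}X_{\alpha_1\dots\alpha_n}c^{\alpha_1}\cdots c^{\alpha_n}$, where $\lambda_j$ acts as $\partial$ on the $j$th factor $c$.

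For a $1$-form $\sigma=\sum_z\delta z\,\sigma_z$, where $z$ runs over the coordinates, put $\sigma^\partial=\sum_z\partial z\,\sigma_z$. Letting $Q$ commute with $\partial$, we have
\[
(\delta f)^\partial=\partial f,\qquad (Q\sigma)^\partial=-Q\sigma^\partial .
\]
So $X\mapsto\overline X$ identifies $n$-cochains with $1$-forms of weight zero and ghost number $n$, modulo $\delta$-exact forms. We write a $2$-cochain as $\omega_{\alpha\beta}(\lambda)$, by eliminating $\lambda_2$.

\begin{proposition}\label{prop:criterion}
Let $\sigma$ be an invariant $1$-form of ghost number $2$ with $\delta\Theta=\delta Q\sigma$. Let $\omega$ be the $2$-cochain with $\overline\omega=-\sigma^\partial$. Then there is a vertex algebra freely generated by fields $u^i$ and $J_\alpha$, with the $\GL_2$-equivariant brackets
\begin{equation}\label{brackets}
\lb{u^i}{\lambda}{u^j}=0,\qquad \lb{J_\alpha}{\lambda}{u^i}=\xi_\alpha(u^i),\qquad
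\lb{J_\alpha}{\lambda}{J_\beta}=\no{C^\gamma_{\alpha\beta}J_\gamma}+\partial t_{\alpha\beta}+\omega_{\alpha\beta}(\lambda).
\end{equation}
\end{proposition}

\begin{proof}
Let $R$ be the free $\CC[\partial]$-module on these fields. Set $\deg u^i=w_i$ and $\deg J_\alpha=w_\alpha+m$, with $m\ge1$ large enough that all degrees are positive. Represent polynomials in the $\partial^ku^i$ by symmetric tensors. The bracket \eqref{brackets} lowers degree and is skew-symmetric, so by Theorem \ref{thm:DSK} only the Jacobi identity remains to be checked. Congruences below are modulo $M_d$, where $d$ bounds the degrees of the words which occur. Since brackets lower degree, this $d$ is small enough for Theorem \ref{thm:DSK}.

For $f,g\in P$ and any generator $b$, we have
\begin{gather}
\no{f(\no{gJ_\gamma})}\equiv\no{(fg)J_\gamma}+\partial f\,\xi_\gamma(g)+\partial g\,\xi_\gamma(f),\qquad
\no{J_\gamma f}\equiv\no{fJ_\gamma}+\partial\xi_\gamma(f),\label{rule1}\\
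\lb{u^i}{\lambda}{\no{fJ_\gamma}}\equiv-f\xi_\gamma(u^i),\qquad
\lb{J_\alpha}{\lambda}{\no{fJ_\gamma}}\equiv\no{\xi_\alpha(f)J_\gamma}+\no{f\lb{J_\alpha}{\lambda}{J_\gamma}}-\lambda\,\xi_\gamma\xi_\alpha(f),\label{rule2}\\
\lb{\no{fJ_\gamma}}{\lambda}{b}\equiv-\lb{b}{-\lambda-\partial}{\no{fJ_\gamma}} .\label{rule3}
\end{gather}
These follow by induction on the degree of $f$ from the recursion
\[
\no{(u^if)J_\gamma}\equiv u^i\otimes\no{fJ_\gamma}-\partial u^i\,\xi_\gamma(f)-\partial f\,\xi_\gamma(u^i)
\]
and the defining Wick formulas. The only steps which are not identities are those for the brackets with $J_\alpha$. There the two sides differ by $\pm\big(\partial u^i\,Z(f)+\partial f\,Z(u^i)\big)$, where $Z=[\xi_\alpha,\xi_\gamma]-C^\nu_{\alpha\gamma}\xi_\nu$. This vanishes by \eqref{algebroid}.

The Jacobi identity is trivial for triples with at most one $J$. For triples with two $J$'s it is the first equation of \eqref{algebroid}. For $J_\alpha,J_\beta,J_\gamma$, by \eqref{rule3} it asserts that the cyclic sum of
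\[
X_{\alpha\beta\gamma}=\lb{J_\alpha}{\lambda_1}{\lb{J_\beta}{\lambda_2}{J_\gamma}}
\]
vanishes when $\partial+\lambda_1+\lambda_2+\lambda_3=0$. Using \eqref{rule1}, \eqref{rule2} and $\xi_\mu\xi_\alpha=\xi_\alpha\xi_\mu-C^\nu_{\alpha\mu}\xi_\nu$, we find
\begin{align*}
X_{\alpha\beta\gamma}\equiv{}&\no{\big(\xi_\alpha C^\nu_{\beta\gamma}+C^\mu_{\beta\gamma}C^\nu_{\alpha\mu}\big)J_\nu}
+\partial\big(\xi_\alpha t_{\beta\gamma}+C^\mu_{\beta\gamma}t_{\alpha\mu}\big)\\
&+\big((\lambda_1+\partial)C^\nu_{\alpha\mu}\big)\,\xi_\nu(C^\mu_{\beta\gamma})
+C^\mu_{\beta\gamma}\,\omega_{\alpha\mu}(\lambda_1)+\lb{J_\alpha}{\lambda_1}{\omega_{\beta\gamma}(\lambda_2)} .
\end{align*}
The cyclic sums of the two terms in the first line vanish, by \eqref{algebroid} and by $Q\tr r=0$ respectively.

The cyclic sum of the second line is a $3$-cochain $Y$, and $\overline Y$ is obtained by contracting that line with $\frac12c^\alpha c^\beta c^\gamma$. By \eqref{curvature}, its first term gives $-\tr(r\,\partial a)$. The other two give the parts of $Q\overline\omega$ in which $Q$ acts on the $c$'s and on the $u$'s. Therefore
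\[
\overline Y=-\Theta^\partial+Q\overline\omega=-(\Theta-Q\sigma)^\partial .
\]
The form $\Theta-Q\sigma$ is $\delta$-closed, hence $\delta$-exact, so $Y=0$.
\end{proof}

\section{The Lie algebroid of the punctured plane}\label{sec:plane}

\subsection{The Jouanolou model}
We use the model of \cite{FHK} for the derived functions on $\CC^2\setminus\{0\}$. It is the commutative dg algebra $\cA=\cA^0\oplus\cA^1$, where
\[
\cA^0=\CC[x,y,x',y']/(xx'+yy'-1),\qquad \cA^1=\cA^0\theta,\qquad \db x=\db y=0,\quad \db x'=-y\theta,\quad\db y'=x\theta .
\]
The group $\GL_2$ acts dually on $x,y$ and on $x',y'$, and by $\det^{-1}$ on $\theta$. The partial derivatives extend to $\cA$ by
\[
\partial_x(x',y',\theta)=-x'\cdot(x',y',2\theta),\qquad \partial_y(x',y',\theta)=-y'\cdot(x',y',2\theta).
\]
They commute with each other and with $\db$, and $\mathsf w=x\partial_x+y\partial_y$ is the weight operator.

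We have $\cA^0=\CC[\SL_2]$, and $\db$ is $\theta$ times a root vector for the right action. By the Peter--Weyl theorem, $\cA^0$ and $\cA^1$ are multiplicity-free $\GL_2$-modules. The cohomology is represented by $H=H^0\oplus H^1$, with $H^0=O$ and $H^1=\CC[x',y']\theta$. The weights of $H^0$ are $\ge0$, and those of $H^1$ are $\le-2$. There are unique equivariant maps $p:\cA\to H$ and $h:\cA^1\to\cA^0$ with
\[
p|_H=1,\qquad 1-p=\db h+h\db,\qquad ph=0,\qquad h|_H=0 .
\]
For example, $h(x\theta)=y'$ and $h(y\theta)=-x'$.

Let $\varepsilon$ be the Haar functional on $\cA^0$, so that $\varepsilon(1)=1$ and $\varepsilon(xx')=\varepsilon(yy')=\frac12$. Put $\int f\theta=\varepsilon(f)$. Then $\int\db f=0$, and $(g,\rho)\mapsto\int g\rho$ identifies $O$ with the graded dual of $H^1$. The functionals $\int\circ\,\partial_x$ and $\int\circ\,\partial_y$ factor through the weight $-1$ part of $H^1$, so they vanish.

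Let $\cE=\cA\otimes\Lambda[dx,dy]$, with $dx,dy$ odd, and let $d=dx\,\partial_x+dy\,\partial_y$. Define $\Res(dx\,dy\,\rho)=\int\rho$ for $\rho\in\cA^1$. We extend $\Res$ and $\varepsilon$ by zero to the other components of $\cE$. Both are invariant, and both vanish on the images of $d$ and $\db$. On $\cE$-valued forms they act on the right-hand factor without a sign, so they commute with $Q$ and $\delta$. A prime on an element of $\cE$ other than $x,y$ denotes its projection to the nonzero weights.

\subsection{Homotopy transfer}
Consider the dg Lie algebra
\begin{equation}\label{L}
\mathsf L=(\fg\otimes\cA)\oplus(\cA\,dx\,dy)',\qquad [Xf,Yg]=[X,Y]fg+B(X,Y)\big(\{f,g\}dx\,dy\big)' .
\end{equation}
The second summand is central, and its cohomological degree is that of $\cA$. The Jacobi identity follows from the invariance of $B$ and $\{fg,k\}+\{gk,f\}+\{kf,g\}=0$. The cohomology
\[
\fl=(\fg\otimes H)\oplus(H\,dx\,dy)'
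\]
satisfies the assumptions of Section \ref{sec:algebroids}.

Let $\varphi$ be the tautological $\fl$-valued linear function, which has total degree one. Define $\widehat\Phi$ recursively, and then $Q$, by
\begin{equation}\label{transfer}
\widehat\Phi=\varphi-\tfrac12h[\widehat\Phi,\widehat\Phi],\qquad Q\varphi=-\tfrac12p[\widehat\Phi,\widehat\Phi].
\end{equation}
Put $D=Q+\db$. The element $G=D\widehat\Phi+\frac12[\widehat\Phi,\widehat\Phi]$ satisfies $G=h[G,\widehat\Phi]$. Hence $G=0$, by induction on the polynomial degree. Then $Q^2\varphi=-p[G,\widehat\Phi]=0$, and we have a Lie algebroid.

Write $\widehat\Phi=\Phi+\eta$ according to \eqref{L}. Since $B(d\Phi,d\Phi)=-\big(B(\partial_x\Phi,\partial_y\Phi)-B(\partial_y\Phi,\partial_x\Phi)\big)dx\,dy$, the equation $G=0$ reads
\begin{equation}\label{MC}
D\Phi+\tfrac12[\Phi,\Phi]=0,\qquad D\eta=\tfrac12B(d\Phi,d\Phi)' .
\end{equation}

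We now name the generators. Decompose $\varphi=c+\bu+(c_F+v)dx\,dy$, where $c,\bu,c_F,v$ take values in $\fg\otimes O$, $\fg\otimes H^1$, $O$, $H^1$. The fields $J_\alpha$ attached to $Xf$ and to $g\,dx\,dy$ are called $J(X,f)$ and $F(g)$. The coordinates $u^i$ are
\[
\tJ(\zeta,g)=\int g\,\zeta(\bu),\qquad E(g)=\int g\,v .
\]
We call the components of $c_F$ and $v$ the \emph{axion coordinates}. They do not occur in $\Phi$ or in $Q\varphi$, and they occur only linearly in $\eta$.

\begin{lemma}\label{lem:low}
The expressions $\no{C^\gamma_{\alpha\beta}J_\gamma}+\partial t_{\alpha\beta}$ and $\xi_\alpha(u^i)$ satisfy \textup{(C2)} with $\tau=0$, and also \textup{(C3)}.
\end{lemma}

\begin{proof}
The quadratic part of $Q$ is given by the bracket on $\fl$. This gives the leading terms of \eqref{JJ} and \eqref{JJt}. It gives \eqref{JE} because $-\int g\{f,\rho\}=\int\{f,g\}\rho$. Each higher term of $Q$ has further factors $\tJ$, and $t_{\alpha\beta}$ has no constant term. The fields $F$ commute with $\tJ,E,F$ because $Q\varphi$ does not involve the axion coordinates.

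For (C3), write $c=c_0+c_1x+c_2y+\cdots$ and $\bu=u\theta+\cdots$, so that $u=\sum_d\tJ(X^d,1)X_d$. By \eqref{transfer}, the terms of $\Phi$ which are bilinear in $u$ and $c_1,c_2$ are $[c_1,u]y'-[c_2,u]x'$. The terms of $Qc_0$ involving $c_1,c_2,u$ are therefore
\[
-\varepsilon\big[c_1x+c_2y,\ [c_1,u]y'-[c_2,u]x'\big]=\tfrac12[c_1,[c_2,u]]-\tfrac12[c_2,[c_1,u]] .
\]
Comparison with \eqref{Q} gives \eqref{oneloop}. The bracket in (C3) has weight $2$, so every other omitted term is linear in $\tJ(\zeta,1)$.
\end{proof}

\section{A local Riemann--Roch theorem}\label{sec:RR}

In this section we compute the class of $\Theta$. Put $\FF=(d+\delta)\Phi$.

\begin{theorem}\label{thm:RR}
For any $\fg$ and $B$, there is an invariant $1$-form $\sigma_0$ of ghost number $2$, independent of the axion coordinates, such that
\[
\delta\Theta=-\frac1{24}\Res\str_\fg(\ad\FF)^4+\delta Q\sigma_0 .
\]
\end{theorem}

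This is a Riemann--Roch theorem for the second Chern character. The case of the first Chern character is due to Faonte, Hennion and Kapranov \cite{FHK}; see also \cite{GW} for vector fields. We follow the strategy of \cite{FHK}, which is to show that there is only one invariant class in cyclic cohomology and then to find the constant.

\subsection{Noncommutative forms}
Let $\mathsf T=\prod_{n\ge0}\Hom(\cA[1]^{\otimes n},\CC)$ be the dual of the bar construction of $\cA$. Its differential $Q$ is characterized by
\[
(Q+\db)\Psi+\Psi^2=0,
\]
where $\Psi$ is the tautological $\cA$-valued linear function. Let $\DR^p$ be the space of noncommutative $p$-forms on $\mathsf T$ modulo graded commutators and constants \cite{Ko}. Its elements are series of cyclic words in the components of $\Psi$ and $\delta\Psi$, with $p$ letters of the second kind. A component along $\cA^q$ has ghost number $1-q$.

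As before, $(\DR^\bullet,\delta)$ is exact. The complexes $(\DR^0,Q)$ and $(\DR^1,Q)$ are dual to Connes' cyclic complex and to the Hochschild complex of $\cA$, respectively \cite{Qu}. Thus
\begin{equation}\label{HHHC}
H^k(\DR^0)=HC_{k-1}(\cA)^*,\qquad H^k(\DR^1)=HH_{k-1}(\cA)^* .
\end{equation}

Let $\Phi_0$ be a series without constant term, with values in $\mathrm{End}(W)\otimes\cA$ for a finite-dimensional $W$, such that $D\Phi_0+\Phi_0^2=0$. Substituting $\Phi_0$ for $\Psi$ and taking the supertrace on $W$ defines maps $\DR^p\to\Omega^p$ which commute with $Q$ and $\delta$. We call them \emph{specializations}.

\begin{lemma}\label{lem:onedim}
The invariant part of the cohomology $H^3(\delta\DR^1,Q)$ has dimension at most one.
\end{lemma}

\begin{proof}
The $O$-module $\cA^0$ is flat, because $\SL_2\to\CC^2$ is smooth. The cone of $O\to\cA$ has cohomology $H^1$, which is supported at the origin. Since $(x,y)\cA^0=\cA^0$, this cone becomes acyclic after tensoring with $\cA$. So the multiplication $\cA\otimes^L_O\cA\to\cA$ is a quasi-isomorphism, and
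\[
\cA\otimes^L_{\cA\otimes\cA}\cA\simeq\cA\otimes^L_{\cA\otimes\cA}(\cA\otimes^L_O\cA)\simeq\cA\otimes^L_{O\otimes O}O .
\]
By the Koszul resolution, $HH_\bullet(\cA)=H\otimes\Lambda[dx,dy]$, where $dx,dy$ have homological degree $1$ and $H^1$ has homological degree $-1$. The part of weight zero is spanned by $1\in HH_0$ and $\theta\,dx\,dy\in HH_1$.

In particular $HH_2$ has no invariants. The column filtration of the cyclic bicomplex is increasing, exhaustive and bounded below. It bounds $HC_3$ by $\bigoplus_{k\ge0}HH_{3-2k}$ \cite{Lo}, so the invariants of $HC_3$ have dimension at most one. Finally, $\delta\DR^1\cong\DR^1/\delta\DR^0$ gives an exact sequence
\[
H^3(\DR^1)\to H^3(\delta\DR^1)\to H^4(\DR^0).
\]
We conclude by \eqref{HHHC}, since taking invariants is exact.
\end{proof}

\subsection{The universal obstruction}
Let $\Psi$ act on $\cA$ by multiplication, and define
\[
\mathsf m=p\,\Psi\,(1+h\Psi)^{-1}\big|_H ,
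\]
a noncommutative series with values in $\mathrm{End}(H)$. By the homological perturbation lemma, $Q+\mathsf m$ is the differential transferred from $Q+\db+\Psi$. Hence $Q\mathsf m+\mathsf m^2=0$. Write $\mathsf m_{jk}$ for the block $H^k\to H^j$, and put
\[
\mathsf a=\mathsf m_{00},\qquad \mathsf r=Q\mathsf a+\mathsf a^2=-\mathsf m_{01}\mathsf m_{10}.
\]
On any tuple of homogeneous inputs, $\mathsf m_{01}$ is a homogeneous operator from negative weights to nonnegative weights, so it has finite rank. Therefore
\[
\Theta^{\mathrm{un}}=\tr_{H^0}(\mathsf r\,\delta\mathsf a)\in\DR^1
\]
is a well-defined invariant form of ghost number $3$. The computation \eqref{closed} applies in $\DR^\bullet$, and shows that $\delta\Theta^{\mathrm{un}}$ is $Q$-closed.

\begin{lemma}\label{lem:special}
The specialization of $\Theta^{\mathrm{un}}$ at $\Psi=\ad\Phi$ is $\Theta$.
\end{lemma}

\begin{proof}
The operator $a$, and hence $r$, annihilates $O\,dx\,dy\subset\fl^0$. So only their diagonal blocks on $\fg\otimes O$ contribute to $\Theta$. Vary $c$ by $\dot c$ in \eqref{transfer}. Then $\dot\Phi=(1+h\ad\Phi)^{-1}\dot c$, and the variation of $Qc$ is the $\fg\otimes O$-component of $-p[\Phi,\dot\Phi]$. By \eqref{Q}, this variation is also the $\fg\otimes O$-component of $-a\dot c$. So the diagonal block of $a$ is obtained from $\mathsf a$ by substituting $\ad\Phi$ for $\Psi$.
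\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RR}]
Put $\FF_\Psi=(d+\delta)\Psi$ and $\Xi=\Res\FF_\Psi^4\in\DR^2$. This form is invariant and has ghost number $3$. Since $\Res\circ\,d=0$, we have $\Xi=\delta\Res(\Psi\FF_\Psi^3)$. Since $D\FF_\Psi=\FF_\Psi\Psi-\Psi\FF_\Psi$ and $\cE$ is graded commutative, we have $Q\Xi=0$.

We compare $\Xi$ with $\delta\Theta^{\mathrm{un}}$ by specializing at
\[
\psi=c+u\theta,\qquad c=c_0+c_1x+c_2y,\qquad Q=0,
\]
where now $c_0,c_1,c_2$ are odd scalars and $u$ is an even scalar. This is allowed because $\db\psi=\psi^2=0$. All $Q$-exact forms specialize to zero.

The specialization of $\Theta^{\mathrm{un}}$ has weight zero and three letters $c_j$ or $\delta c_j$. It is therefore at most linear in $u,\delta u$. To first order in $u$, we have $\mathsf m_{10}(f)=f(0)\,u\theta$. At $u=0$,
\[
\mathsf m_{01}(\theta)=-p\big(c\,h(c\theta)\big)=-p\big(c\,(c_2x'-c_1y')\big)=-c_1c_2 .
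\]
So $\mathsf r(f)=uc_1c_2f(0)$ to first order in $u$, while $\mathsf a=c$ at $u=0$. Thus $\Theta^{\mathrm{un}}$ specializes to $uc_1c_2\,\delta c_0$.

On the other hand, $\partial_x\psi=c_1-2ux'\theta$ and $\partial_y\psi=c_2-2uy'\theta$. Hence $\Xi$ specializes to
\begin{align*}
6\Res\big((d\psi)^2(\delta\psi)^2\big)&=-12\int\partial_x\psi\,\partial_y\psi\,(\delta\psi)^2\\
&=-24\big(c_1c_2\,\delta c_0\,\delta u-uc_1\,\delta c_0\,\delta c_2+uc_2\,\delta c_0\,\delta c_1\big)=-24\,\delta(uc_1c_2\,\delta c_0).
\end{align*}
This is nonzero, so the class of $\Xi$ spans the space in Lemma \ref{lem:onedim}. The class of $\delta\Theta^{\mathrm{un}}$ must then be $-\frac1{24}$ times it. In other words,
\[
\delta\Theta^{\mathrm{un}}=-\tfrac1{24}\Xi+\delta Q\sigma^{\mathrm{un}}
\]
for an invariant $\sigma^{\mathrm{un}}\in\DR^1$. Now specialize at $\ad\Phi$ and apply Lemma \ref{lem:special}.
\end{proof}

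\section{Proof of the main theorem}\label{sec:proof}

\subsection{The Green--Schwarz mechanism}
Put $\Gamma=B(\FF,\FF)$. It is closed under $d+\delta$, and also under $D$ by \eqref{MC} and the invariance of $B$. Write $\Gamma=\Gamma_2+\Gamma_1+\Gamma_0$ according to the degree in $dx,dy$. Then $\Gamma_1=2B(d\Phi,\delta\Phi)$ and $\Gamma_2'=2D\eta$. Let $\Gamma^\circ=\Gamma-\Gamma'$ be the part with values in $\cE_0$, the weight zero part of $\cE$. We have
\begin{equation}\label{split}
\Res\Gamma^2=\Res(\Gamma')^2+\Res(\Gamma^\circ)^2 .
\end{equation}

Let $\iota$ be the contraction of $\cE$ with $x\partial_x+y\partial_y$, and let $K$ be $\iota$ divided by the weight, defined on $\cE'$. Then $dK+Kd=1$, and $K$ anticommutes with $D$ and $\delta$. Set
\begin{equation}\label{sigmaax}
\sigma_{\mathrm{ax}}=\Res\big(K\eta\cdot B(d\Phi,\delta\Phi)\big).
\end{equation}

\begin{lemma}\label{lem:GS1}
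We have $\Res(\Gamma')^2=-8\,\delta Q\sigma_{\mathrm{ax}}$.
\end{lemma}

\begin{proof}
Since $\Gamma'=(d+\delta)K\Gamma'$, we have $\Res(\Gamma')^2=\delta\Res(K\Gamma'\cdot\Gamma')$. Using $\Gamma_2'=2D\eta$ and $D\Gamma_1'=0$, we get
\[
\Res(K\Gamma'\cdot\Gamma')=\Res\big(K\Gamma_2'\cdot\Gamma_1'+K\Gamma_1'\cdot\Gamma_2'\big)=-2Q\Res\big(K\eta\cdot\Gamma_1'+K\Gamma_1'\cdot\eta\big).
\]
The last two terms have the same residue. To see this, apply $\iota$ to $\eta\,\Gamma_1'=0$, and note that $\Res$ only pairs components of opposite weights. Each of these residues is $2\sigma_{\mathrm{ax}}$.
\end{proof}

\begin{lemma}\label{lem:GS2}
There is an invariant $1$-form $\sigma_1$ of ghost number $2$, independent of the axion coordinates, such that $\Res(\Gamma^\circ)^2=\delta Q\sigma_1$.
\end{lemma}

\begin{proof}
Let $\cN=\cE_0\cap\ker\varepsilon\cap\ker\Res$. Then $\cE_0=\CC\oplus\CC\,\theta\,dx\,dy\oplus\cN$ as a bicomplex for $d$ and $\db$, and $\db h+h\db=1$ on $\cN$. We have $\Res\Gamma=\Res dB(\Phi,d\Phi)=0$, so
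\[
\Gamma^\circ=\varepsilon(\Gamma)+\Gamma^\cN
\]
with $\Gamma^\cN$ taking values in $\cN$. It follows that $\Res(\Gamma^\circ)^2=\Res(\Gamma^\cN)^2$.

Let $\mathbb D=D+d+\delta$. On $\cN$-valued forms, $\mathbb Dh+h\mathbb D=1+n$ with $n=dh+hd$. The operator $n$ commutes with $\mathbb D$ and satisfies $n^3=0$. Since $\mathbb D\Gamma^\cN=0$, we have
\[
\Gamma^\cN=\mathbb Db,\qquad b=h(1+n)^{-1}\Gamma^\cN .
\]
Each term of $b$ or $\Gamma^\cN$ contains at least two differentials, counting $dx,dy$ as well as $\delta c,\delta u$. So $\chi=\Res(b\,\Gamma^\cN)$ is a finite sum of elements of $\Omega^p$ with $p\ge2$, and $(Q+\delta)\chi=\Res(\Gamma^\circ)^2$.

The right side is a $2$-form, so the top component of $\chi$ is $\delta$-closed, and we can write it as $\delta\kappa$. If its degree is at least $3$, replace $\chi$ by $\chi-(Q+\delta)\kappa$, and repeat. We arrive at $\chi=-\delta\sigma_1\in\Omega^2$, for which $Q\chi=\delta Q\sigma_1$. All these operations are equivariant and do not introduce axion coordinates.
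\end{proof}

\subsection{Sufficiency}
Assume \eqref{anomaly}. Since $\FF$ is even, $\str(\ad\FF)^4=3\tau\Gamma^2$. By Theorem \ref{thm:RR}, equation \eqref{split} and the two lemmas,
\[
\delta\Theta=\delta Q\sigma,\qquad \sigma=\tau\sigma_{\mathrm{ax}}+\sigma_0-\tfrac\tau8\sigma_1 .
\]
Proposition \ref{prop:criterion} now gives a vertex superalgebra which is freely generated by $J,\tJ,E,F$ and satisfies (C1). In view of Lemma \ref{lem:low}, it remains to examine $\omega$.

The form $\sigma_0-\frac\tau8\sigma_1$ contributes only to \eqref{JJ}. For reasons of weight, its only contribution without a factor $\tJ$ is a level $\lambda B_0(X,Y)$ in $\lb{J(X,1)}{\lambda}{J(Y,1)}$. The form $B_0$ is symmetric and $\fg$-invariant, by skew-symmetry and the Jacobi identity for these currents. Hence $\varepsilon B_0(\delta\Phi,\delta\Phi)$ is $Q$-closed by \eqref{MC}. We may therefore add a multiple of $\varepsilon B_0(\Phi,\delta\Phi)$ to $\sigma$, and so arrange that $B_0=0$.

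Next, write $\eta=\eta_0\,dx\,dy$. Let $\tilde\eta_0$ be obtained from $\eta_0$ by dividing each component by the weight of the corresponding component of $\eta$. Then $K\eta=-\tilde\eta_0(x\,dy-y\,dx)$, and \eqref{sigmaax} becomes
\[
\sigma_{\mathrm{ax}}^\partial=\int\tilde\eta_0\,B(\mathsf w\Phi,\partial\Phi).
\]
Each monomial here has two ghost letters and at most one axion coordinate. So the monomials with four or more letters belong to the omitted terms in \eqref{JJ} and \eqref{JF}.

The cubic terms are found by replacing $\Phi$ by $c+\bu$ and $\eta_0$ by $c_F+v$. Write $c=c^\alpha X_\alpha f_\alpha$ and $c_F=c^kg_k$, with $f_\alpha,g_k$ homogeneous. The cubic part of $-\tau\sigma_{\mathrm{ax}}^\partial$ is
\[
\tau\,\frac{|f_\alpha|\,B(X_\alpha,X_\beta)}{|f_\alpha|+|f_\beta|}\,E(f_\alpha f_\beta)\,c^\alpha\partial c^\beta
+\frac{\tau}{|g_k|+2}\Big(|f_\alpha|\,\partial\tJ\,c^\alpha+(|f_\alpha|+|g_k|+2)\,\tJ\,\partial c^\alpha\Big)c^k ,
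\]
where $\tJ=\tJ(X_\alpha^\flat,f_\alpha g_k)$. Modulo total derivatives, this is $\overline\omega$ for the cochain formed by the terms proportional to $\tau$ in \eqref{JJ} and \eqref{JF}. This proves (C2).

Finally, $\omega$ contains no field $J$, so it does not alter \eqref{oneloop}. In weight $2$, its monomials containing $\tJ$ are linear. Thus (C3) holds as well. \qed

\subsection{Necessity}
We repeat the computation of \cite{CP2} in our generality. It also gives an independent check of the constant in Theorem \ref{thm:RR}. Suppose that a celestial algebra exists. Fix $X$, and put
\[
J_0=J(X,1),\quad J_1=J(X,x),\quad J_2=J(X,y),\quad b=B(X,X),\quad u=\sum_d\tJ(X^d,1)X_d .
\]
By (C1)--(C3), there are $\zeta_1,\zeta_2\in\fg^*$ such that
\begin{gather*}
\lb{J_0}{\lambda}{J_1}=-\tau b\lambda E(x),\qquad \lb{J_0}{\lambda}{J_2}=-\tau b\lambda E(y),\\
\lb{J_1}{\mu}{J_2}=bF(1)-\tau b\big(\mu+\tfrac12\partial\big)E(xy)-\sum_d\no{X^d\big((\ad X)^2u\big)\,J(X_d,1)}+\mu\,\zeta_1(u)+\partial\zeta_2(u).
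\end{gather*}
The omitted terms of \eqref{JJt}--\eqref{JF} have weight at least $4$, so they do not enter the Jacobi identity for $J_0,J_1,J_2$. We have $\lb{J_0}{\lambda}{u}=-[X,u]$. By the Wick formula,
\[
\lb{J_0}{\lambda}{\lb{J_1}{\mu}{J_2}}=\lambda\tau b\,B(X,u)-\lambda\str\big((\ad X)^3\ad u\big)+\mu\,(X\cdot\zeta_1)(u)+(\lambda+\partial)(X\cdot\zeta_2)(u),
\]
while
\[
\lb{J_1}{\mu}{\lb{J_0}{\lambda}{J_2}}=\lb{\lb{J_0}{\lambda}{J_1}}{\lambda+\mu}{J_2}=-\lambda\tau b\,B(X,u).
\]
The fields $\tJ(X^d,1)$ and their derivatives are linearly independent. So the Jacobi identity first gives $X\cdot\zeta_2=0$. Its coefficient of $\lambda$ then gives
\[
\str\big((\ad X)^3\ad Y\big)=3\tau b\,B(X,Y)\qquad\text{for all }Y .
\]
Taking $Y=X$ yields \eqref{anomaly}. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Applications}\label{sec:examples}

\subsection{Gauge theories with an axion or with matter}
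Let $\fk$ be a simple Lie algebra with dual Coxeter number $h^\vee$, and normalize its form $B$ so that long roots have square length $2$. The polynomial $\tr(\ad X)^4$ is a multiple of $B(X,X)^2$ exactly for $\mathfrak{sl}_2$, $\mathfrak{sl}_3$, $\mathfrak{so}_8$ and the five exceptional Lie algebras. In these cases the multiple is $10(h^\vee)^2/(\dim\fk+2)$; see \cite{Ok,CP2}.

\begin{corollary}
A celestial algebra of type $(\fk,B,\tau)$ exists if and only if $\fk$ is one of these eight Lie algebras and
\[
\tau=\frac{10(h^\vee)^2}{3(\dim\fk+2)} .
\]
\end{corollary}

For $\fg=\fk\ltimes\Pi S$, with $B$ extended by zero, the left side of \eqref{anomaly} is $\tr_\fk(\ad X)^4-\tr_SX^4$, where $X\in\fk$. So \eqref{anomaly} is the anomaly cancellation condition \cite[(1.1)]{FP}, and we obtain the following.

\begin{corollary}
Every anomaly-free pair $(\fk,S)$ has a celestial algebra. If $V$ is the defining representation and $B(X,Y)=\tr_VXY$, this includes
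\begin{enumerate}
\item $\fk=\mathfrak{sl}_N$ and $S=(V\oplus V^*)^{\oplus N}$, with $\tau=2$;
\item $\fk=\mathfrak{so}_N$ and $S=V^{\oplus(N-8)}$ for $N\ge8$, with $\tau=1$;
\item $\fk=\mathfrak{sl}_N$ and $S=(V\oplus V^*)^{\oplus8}\oplus\Lambda^2V\oplus\Lambda^2V^*$, with $\tau=0$.
\end{enumerate}
\end{corollary}

When $\str(\ad X)^4=0$, as in (3), we may instead take $B=0$. In our construction $E$ and $F$ then generate a commutative tensor factor. Discarding it leaves an algebra freely generated by $J$ and $\tJ$ alone.

\subsection{Supersymmetric theories}
With supersymmetry the obstruction vanishes identically, so all brackets are given by the recursion \eqref{transfer}. Let $\Lambda_s$ be the Grassmann algebra on $s\ge1$ generators. Let $\mathsf L_0$ be either $\fk\otimes\cA$, for a finite-dimensional Lie algebra $\fk$, or $\cA$ with the bracket $\{\,,\}$ and the $\GL_2$-action twisted by $\det^{-1}$. In both cases the cohomology of $\mathsf L_0\otimes\Lambda_s$ satisfies the assumptions of Section \ref{sec:algebroids}, and \eqref{transfer} defines a Lie algebroid.

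\begin{proposition}
For this Lie algebroid, the brackets \eqref{brackets} with $t=0$ and $\omega=0$ define a freely generated vertex superalgebra. The operator products of its generators have only simple poles.
\end{proposition}

\begin{proof}
As in Lemma \ref{lem:special}, $a$ is a block of $p\,\ad\widehat\Phi\,(1+h\ad\widehat\Phi)^{-1}$. This operator preserves the filtration by powers of the augmentation ideal of $\Lambda_s$. On the associated graded space it acts as an operator on the cohomology of $\mathsf L_0$, tensored with the identity of $\Lambda_s$. Since $\Lambda_s$ has superdimension zero, $\tr r$ and $\Theta$ vanish. Apply Proposition \ref{prop:criterion} with $\sigma=0$.
\end{proof}

The first choice of $\mathsf L_0$ corresponds to supersymmetric self-dual Yang--Mills theory. For $\mathcal N=4$ supersymmetry, the absence of double poles was deduced from associativity in \cite{CMP}. The second choice has a linear part containing the currents of the Poisson algebra $\CC[x,y]$. We expect it to be the algebra predicted for self-dual supergravity in \cite{Bi}, but we have not compared the one-loop coefficients. Self-dual gravity with an axion would require a version of Theorem \ref{thm:RR} for vector fields, which we do not prove here.

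\end{document}
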